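\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\pv}{\mathrm{p.v.}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title[Unbounded multipliers of Hilbert transform type]{On unbounded multipliers of $n$-linear Hilbert transform type for $n\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muscalu showed that, for $n\geq4$, a product of two or more generic symbols of $n$-linear Hilbert transform type obeys no estimate of H\"older type. We replace genericity by an explicit algebraic condition. It gives non-degenerate counterexamples for every $n\geq3$, which is the optimal range. For $n\geq4$ and a given first factor, it covers all second factors outside $n+2$ explicit curves. We then prove that \emph{every} proper subspace of $\R^n$ of dimension at least $(n+1)/2$ carries a Mikhlin symbol obeying no estimate of H\"older type. Thus the dimension restriction of Muscalu, Tao and Thiele is necessary for each individual subspace. These results answer three questions of Kesler. Combined with a positive theorem of Vandanjon, our construction determines all subspaces, degenerate or not, along which every Mikhlin symbol is bounded.
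\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and write $e(z)=e^{2\pi iz}$. A bounded function $m$ on $\R^n$ defines the operator
\begin{equation}\label{Tm}
T_m(f)(x)=\int_{\R^n}m(\xi)\,\widehat{f_1}(\xi_1)\cdots\widehat{f_n}(\xi_n)\,e\big(x(\xi_1+\dots+\xi_n)\big)\,d\xi
\end{equation}
on $n$-tuples $f=(f_1,\dots,f_n)$ of Schwartz functions on the line. An \emph{estimate of H\"older type} is an inequality
$$\|T_m(f)\|_p\leq C\|f_1\|_{p_1}\cdots\|f_n\|_{p_n}$$
with $1<p_j\leq\infty$, $0<p<\infty$ and $1/p_1+\dots+1/p_n=1/p$.

A vector $a\in\R^n$ is \emph{non-degenerate} if $0,a_1,\dots,a_n$ are distinct. In that case the symbol $\sgn(a\cdot\xi)$ gives the $n$-linear Hilbert transform $nHT_a$. Lacey and Thiele \cite{lt1}, \cite{lt2} proved estimates of H\"older type for $n=2$. For $n=3$ and $a=(1,2,3)$, such estimates are the subject of recent preprints of OpenAI \cite{openai} and Hu \cite{hu}.\footnote{None of our theorems depends on these two preprints.}

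For a set $A$ of $k$ pairwise linearly independent vectors of $\R^n$, let $nHT_A$ be the operator with symbol
\begin{equation}\label{product}
\prod_{a\in A}\sgn(a\cdot\xi).
\end{equation}
The main theorem of Muscalu \cite{m} says that $nHT_A$ satisfies no estimate of H\"older type if $k\geq2$, $n\geq4$ and the vectors are generic. He also notes that for $n=2$ these operators inherit estimates from \cite{lt1}, \cite{lt2}. This leaves the case $n=3$, and the question of which vectors are covered when $n\geq4$.

We multiply vectors coordinatewise, so that $ab=(a_jb_j)_j$ and $a^2=(a_j^2)_j$. We write $\ee_1,\dots,\ee_n$ for the standard basis and $\one=(1,\dots,1)$. Call the ordered pair $(a,b)$ \emph{resonant} if
\begin{equation}\label{res}
ab\notin\spn(a,b,a^2).
\end{equation}

\begin{theorem}\label{main}
Let $n\geq3$. Suppose that $A$ contains a resonant pair $(a,b)$, and that $\spn(a,b)$ contains an even number of elements of $A$ (for instance, only $a$ and $b$). Then $nHT_A$ satisfies no estimate of H\"older type. Moreover, the following hold for every non-degenerate $a$.
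\begin{enumerate}
\item[(i)] The pair $(a,\alpha a+\beta a^2)$ is resonant whenever $\beta\neq0$. If $n=3$, these are all the resonant pairs with first entry $a$.
\item[(ii)] Let $n\geq4$, and let $b$ be non-degenerate and independent of $a$. Then at least one of $(a,b)$ and $(b,a)$ is resonant, except precisely when
\begin{equation}\label{exc1}
b\in\spn(a,v)\quad\text{for some }v\in\{\ee_1,\dots,\ee_n,\one\},
\end{equation}
or when
\begin{equation}\label{exc2}
b\ \text{ is a multiple of }\ \Big(\frac{a_j}{a_j-\lambda}\Big)_{j=1}^n\quad\text{for some }\lambda\in\R\setminus\{a_1,\dots,a_n\}.
\end{equation}
\end{enumerate}
\end{theorem}

Hence there are counterexamples made of $k$ non-degenerate vectors for all $k\geq2$ and $n\geq3$, and the bound $n\geq3$ cannot be lowered. A concrete trilinear one is
$$\sgn(\xi_1+2\xi_2+3\xi_3)\,\sgn(\xi_1+4\xi_2+9\xi_3),$$
whose first factor is the symbol treated in \cite{openai}. For $n\geq4$, the exceptional $b$ form $n+1$ lines and one rational curve in projective space. We do not decide the non-resonant pairs, which for $n=3$ are the generic ones. Section \ref{remarks} shows how they are tied to the boundedness of $nHT_a$ itself.

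The second subject of \cite{m} is the class $\M_\Gamma$ of Mikhlin symbols singular along a proper subspace $\Gamma\subset\R^n$. These are the smooth functions on $\R^n\setminus\Gamma$ for which all the seminorms
$$\sup_{\xi\notin\Gamma}\ \dist(\xi,\Gamma)^{|\beta|}\,|\partial^\beta m(\xi)|$$
are finite. They form a Fr\'echet space. Put $\xi_0=-(\xi_1+\dots+\xi_n)$. The subspace $\Gamma$ is \emph{non-degenerate} if any $\dim\Gamma$ of the functionals $\xi_0,\dots,\xi_n$ are coordinates on $\Gamma$. Muscalu, Tao and Thiele \cite{mtt} proved estimates of H\"older type for all $m\in\M_\Gamma$ when $\Gamma$ is non-degenerate and $\dim\Gamma<(n+1)/2$.

In the opposite direction, \cite{m} finds some non-degenerate hyperplanes carrying an unbounded symbol when $n\geq4$. For $n\geq5$ it finds such subspaces in each dimension above $n-\sqrt{(n-1)/2}$. Kesler \cite{kesler} reached every dimension at least $(n+3)/2$, for special subspaces and $n\geq5$. He asked whether his theorems on hyperplanes extend to all non-degenerate ones, whether the dimension $\lceil(n+1)/2\rceil$ can be reached, and whether it can be reached for generic subspaces. All three answers are affirmative.\footnote{His first question also concerns a maximal operator, which is treated in Corollary \ref{maximal}.}

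For $S\subseteq\{0,1,\dots,n\}$ let
$$\Gamma_S=\{\xi\in\Gamma:\ \xi_j=0\text{ for all }j\in\{0,\dots,n\}\setminus S\},$$
and consider the condition
\begin{equation}\label{star}
\dim\Gamma_S<\frac{|S|}2\qquad\text{for every nonempty }S\subseteq\{0,1,\dots,n\}.
\end{equation}

\begin{theorem}\label{mikhlin}
Let $n\geq2$ and let $\Gamma$ be a proper subspace of $\R^n$ for which \eqref{star} fails. This includes every $\Gamma$ with $\dim\Gamma\geq(n+1)/2$. Then there is a real-valued $m\in\M_\Gamma$, supported within distance $1$ of $\Gamma$, such that $T_m$ satisfies no estimate of H\"older type. Moreover, the symbols that satisfy at least one such estimate form a meagre subset of $\M_\Gamma$.
\end{theorem}

For non-degenerate $\Gamma$ one has $\dim\Gamma_S=\max(0,\dim\Gamma-n-1+|S|)$, so \eqref{star} is equivalent to $\dim\Gamma<(n+1)/2$. Theorem \ref{mikhlin} is therefore an exact converse to \cite{mtt}. It applies in particular to the singular plane of every trilinear Hilbert transform.

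For degenerate subspaces, Vandanjon \cite{v} has recently given a sufficient condition for boundedness. We check in Section \ref{remarks} that \eqref{star} implies her condition. This gives a complete classification.

\begin{corollary}\label{dichotomy}
For $n\geq2$ and any proper subspace $\Gamma\subset\R^n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma$ satisfies \eqref{star}.
\item[(b)] Every $m\in\M_\Gamma$ satisfies all estimates of H\"older type with $2<p_j<\infty$ and $1<p<2$.
\item[(c)] Every $m\in\M_\Gamma$ satisfies at least one estimate of H\"older type.
\end{enumerate}
\end{corollary}

The unboundedness in Theorem \ref{main} comes from a more precise statement.

\begin{proposition}\label{precise}
Under the hypotheses of Theorem \ref{main}, for every $R\geq2$ there are smooth functions with $|f_j|\leq1_{[-2R,2R]}$ such that
$$|nHT_A(f)(x)|=\frac2\pi\log R+O(1)\qquad\text{for all }|x|\leq R.$$
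The implied constant depends only on $A$.
\end{proposition}

Indeed, an estimate of H\"older type would give $R^{1/p}\log R\lesssim R^{1/p}$.

Testing on quadratic exponentials goes back to Fefferman \cite{f}, and in the multilinear setting to \cite{mttc} and \cite{mptt}. The orthogonality relations behind \eqref{res} are those sketched for generic vectors and $n=4$ in the last section of \cite{m}. The removal of extra factors by modulation also appears there, and is credited to Thiele. The main new step for Theorem \ref{mikhlin} is to put a quadratic phase into the symbol as well as into the functions.

\section{Some heuristic considerations}

This section only motivates the constructions. Take $f_j(y)=e(c_jy^2/2)$, with $c\in\R^n$.

The operator with symbol $\sgn(a\cdot\xi)\sgn(b\cdot\xi)$ integrates $\prod_jf_j(x+a_js+b_jt)$ against $ds\,dt/(st)$. Condition \eqref{res} lets us choose $c$ so that the monomials $xs$, $xt$ and $s^2$ disappear from the phase, while $st$ remains. Integration in $s$ then produces $\sgn t$, which turns $dt/t$ into the divergent $dt/|t|$. Three linear conditions on $c$ seem to require $n\geq4$. However, they become dependent when $b\in\spn(a,a^2)$, and then $n=3$ suffices.

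For a subspace $\Gamma$ of dimension $d$, the earlier constructions also choose $c$ so that many monomials disappear. The number of conditions grows quadratically with the codimension, which is why they do not reach generic subspaces of dimension near $n/2$. We ask only that $c\in\Gamma$. If all of $c_0,\dots,c_n$ are nonzero and $m$ is invariant under translation along $c$, then $|T_m(f)|$ is a constant multiple of
$$\Big|\int_{c^\perp}m(\eta)\,e(-q(\eta))\,d\eta\Big|$$
for a certain quadratic form $q$. So we would like $m$ to equal $e(q)$ on as large a set as possible.

At distance $\rho\geq1$ from the origin, $e(q)$ oscillates at scale $1/\rho$. A Mikhlin symbol may do the same within distance $1/\rho$ of $\Gamma$. The volume of the resulting region of $c^\perp$ is comparable to
$$\int_1^\infty\rho^{\,d-2}\,\rho^{-(n-d)}\,d\rho,$$
and this is infinite exactly when $d\geq(n+1)/2$.

\section{Proof of Proposition \ref{precise} and Theorem \ref{main}}\label{s3}

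Throughout the paper, $\phi$ is a fixed smooth function with $1_{[-1,1]}\leq\phi\leq1_{[-2,2]}$. We use the following lemma, which is proved in the next section.

\begin{lemma}\label{asym}
Let $G$ be a Schwartz function on $\R^2$, let $C\in\R$ and let $R\geq2$. Then
$$\pv\int_\R\Big(\pv\int_\R G\big(\tfrac sR,\tfrac tR\big)\,e(st)\,\frac{ds}s\Big)e(Ct^2+t)\,\frac{dt}t=2\pi i\,G(0,0)\log R+O(1).$$
The error is bounded in terms of $C$ and finitely many Schwartz seminorms of $G$.
\end{lemma}

The vectors of a resonant pair $(a,b)$ are linearly independent. By this and \eqref{res}, there are $c,\zeta\in\R^n$ with
\begin{equation}\label{choice}
c\cdot a=c\cdot b=c\cdot a^2=0,\qquad c\cdot(ab)=1,\qquad\zeta\cdot a=0,\qquad\zeta\cdot b=1.
\end{equation}
These relations are unchanged if $b$ is replaced by $b'=b+\kappa a$, for any $\kappa\in\R$. Define
$$f_j(y)=\phi(y/R)\,e\big(c_jy^2/2+\zeta_jy\big).$$

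We first treat two factors. Since $\pv\int e(us)\,ds/s=\pi i\sgn u$, with uniformly bounded truncations, we have
\begin{equation}\label{kernel}
nHT_{\{a,b'\}}(f)(x)=-\frac1{\pi^2}\,\pv\int_\R\pv\int_\R\ \prod_{j=1}^nf_j(x+a_js+b'_jt)\,\frac{ds}s\,\frac{dt}t .
\end{equation}
By \eqref{choice}, the product in \eqref{kernel} equals
$$e(\theta(x))\,G\big(\tfrac sR,\tfrac tR\big)\,e(st+Ct^2+t),$$
where
$$\theta(x)=\sum_j\big(c_jx^2/2+\zeta_jx\big),\qquad C=\tfrac12\,c\cdot(b')^2,\qquad G(\sigma,\tau)=\prod_j\phi\big(\tfrac xR+a_j\sigma+b'_j\tau\big).$$
Let $|x|\leq R$. Then $G(0,0)=1$. Because $a$ and $b'$ are independent, $G$ is supported in a fixed ball, and its derivatives are bounded uniformly in $x$ and $R$. Lemma \ref{asym} gives
\begin{equation}\label{two}
nHT_{\{a,b'\}}(f)(x)=-\frac{2i}\pi\,e(\theta(x))\log R+O(1).
\end{equation}
The main term does not depend on $\kappa$.

Next let $A_0=A\cap\spn(a,b)$. The elements of $A_0$ other than $a$ are nonzero multiples of vectors $b+\kappa_ia$, where $\kappa_1<\dots<\kappa_r$ and $r$ is odd. For almost every $\xi$, the signs $\epsilon_i=\sgn((b+\kappa_ia)\cdot\xi)$ form a monotone sequence in $\{-1,1\}$. A monotone sequence of signs of odd length satisfies
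$$\epsilon_1\epsilon_2\cdots\epsilon_r=\epsilon_1-\epsilon_2+\dots+\epsilon_r .$$
Hence
$$nHT_{A_0}=\pm\sum_{i=1}^r(-1)^{i-1}\,nHT_{\{a,\,b+\kappa_ia\}}.$$
The coefficients $(-1)^{i-1}$ add up to $1$, so \eqref{two} proves the proposition for $A_0$.

Finally, choose $w\perp a,b$ with $w\cdot a'\neq0$ for every $a'\in A\setminus A_0$. Replace $f_j(y)$ by $e(Mw_jy)f_j(y)$. This does not change $|f_j|$. Its effect on $|nHT_A(f)|$ is that of replacing $\xi$ by $\xi+Mw$ in the symbol \eqref{product}. As $M\to\infty$, the translated symbol converges pointwise to the symbol of $nHT_{A_0}$, up to a fixed sign. By dominated convergence in \eqref{Tm}, the new $|nHT_A(f)(x)|$ converges to the old $|nHT_{A_0}(f)(x)|$ uniformly in $x$. Taking $M$ large proves Proposition \ref{precise}.

\medskip

It remains to verify (i) and (ii). For non-degenerate $a$ and $n\geq3$, the vectors $a,a^2,a^3$ are independent, by the Vandermonde determinant. If $b=\alpha a+\beta a^2$ with $\beta\neq0$, then
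$$ab=\alpha a^2+\beta a^3\notin\spn(a,a^2)=\spn(a,b,a^2).$$
If $n=3$ and $b\notin\spn(a,a^2)$, then $\spn(a,b,a^2)=\R^3$, so the pair is not resonant. Neither is it when $b$ is a multiple of $a$. This proves (i).

For (ii), consider the points $z_0=(0,0)$ and $z_j=(a_j,b_j)$, $1\leq j\leq n$. There are at least five of them, with distinct first coordinates and distinct second coordinates. Both $(a,b)$ and $(b,a)$ fail to be resonant if and only if there are real polynomials
$$F_1=XY+\alpha X^2+(\text{degree}\leq1),\qquad F_2=XY+\beta Y^2+(\text{degree}\leq1)$$
that vanish at all the $z_j$.

If $F_1=F_2$, this polynomial has the form $XY-\nu X-\lambda Y$, so $b_j(a_j-\lambda)=\nu a_j$ for all $j$. An equality $a_j=\lambda$ with $j\geq1$ would force $\nu=0$ and then $b_i=0$ for $i\neq j$, which is excluded. Thus \eqref{exc2} holds.

If $F_1\neq F_2$, the two polynomials are not proportional and have at least five common zeros. By B\'ezout's theorem, $F_1=\ell\ell_1$ and $F_2=\ell\ell_2$, with real factors of degree one. The factors $\ell_1,\ell_2$ are not proportional, so they have at most one common zero. Hence all the $z_j$ but at most one lie on the line $\ell=0$, which is not vertical. This is \eqref{exc1}, with $v=\ee_j$ if the omitted point is $z_j$, $j\geq1$, and with $v=\one$ if it is $z_0$.

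Conversely, \eqref{exc2} gives $ab\in\spn(a,b)$. Under \eqref{exc1}, all the points but one, say $(X_0,Y_0)$, lie on a line $\ell=0$ that is neither vertical nor horizontal. Then suitable multiples of $\ell\cdot(X-X_0)$ and $\ell\cdot(Y-Y_0)$ serve as $F_1$ and $F_2$. This completes the proof of Theorem \ref{main}.

\section{Logarithmic asymptotics}

We now prove Lemma \ref{asym}. Let $g(\eta,\tau)$ be the Fourier transform of $G(\sigma,\tau)$ in $\sigma$, and put
$$h(\rho,\tau)=\pv\int_\R G(\sigma,\tau)\,e(\rho\sigma)\,\frac{d\sigma}\sigma=\pi i\int_\R\sgn(\rho+\eta)\,g(\eta,\tau)\,d\eta .$$
The last expression shows that $h$ and its gradient are bounded, and that
\begin{equation}\label{h}
|h(\rho,\tau)-\pi i\sgn(\rho)\,G(0,\tau)|\leq2\pi\int_{|\eta|\geq|\rho|}|g(\eta,\tau)|\,d\eta\lesssim\frac1{|\rho|}.
\end{equation}
The quantity to be evaluated is
$$\pv\int_\R h(Rt,t/R)\,e(Ct^2+t)\,\frac{dt}t .$$

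On $|t|\leq1/R$ the numerator is Lipschitz with constant $O(R)$, so this range contributes $O(1)$. On $|t|>1/R$ we apply \eqref{h}, at the cost of an error $\lesssim\int_{1/R}^\infty(Rt^2)^{-1}dt=1$. We are left with
$$\pi i\int_{|t|>1/R}G(0,t/R)\,e(Ct^2+t)\,\frac{dt}{|t|}.$$
For $|t|\leq1$ the numerator is $G(0,0)+O(|t|)$. This range therefore gives $2\pi i\,G(0,0)\log R+O(1)$.

For $|t|>1$ we integrate by parts. The function $e(Ct^2+t)$ has a bounded primitive, which is a Fresnel integral if $C\neq0$ and an exponential if $C=0$. The function $G(0,t/R)/|t|$ has supremum and total variation $O(1)$ on each of the two half-lines. So this range contributes $O(1)$, and the lemma follows.

\section{Proof of Theorem \ref{mikhlin}}

If $m(\xi)=\int e(y\cdot\xi)\,d\sigma(y)$ for a finite complex measure $\sigma$ on $\R^n$, then
\begin{equation}\label{measure}
T_m(f)(x)=\int_{\R^n}\prod_{j=1}^nf_j(x+y_j)\,d\sigma(y).
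\end{equation}
For such $m$, we use \eqref{measure} to define $T_m$ on all bounded continuous functions.

\begin{proposition}\label{family}
Suppose that \eqref{star} fails. Then there are a bounded sequence $(m_L)$ in $\M_\Gamma$ and numbers $N_L\to\infty$ with the following properties. Each $m_L$ is the Fourier transform of a finite measure and is supported within distance $1$ of $\Gamma$. For each $L$ there are smooth functions with $|f_j|\leq2$ such that $|T_{m_L}(f)|$ is periodic and is at least $N_L$ on at least one eighth of each period.
\end{proposition}

We first deduce the theorem from this proposition, which is proved in the next section.

Let $\X$ be either $\M_\Gamma$ or its closed real subspace of real-valued symbols supported within distance $1$ of $\Gamma$. In both cases $\X$ is a Fr\'echet space, in which $\operatorname{Re}m_L$ and $\operatorname{Im}m_L$ form bounded sequences. For a positive integer $M$, let $\E_M$ be the set of $m\in\X$ such that
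\begin{equation}\label{EM}
|\{x\in\R:\ |T_m(g)(x)|>M\}|\leq\frac R{100}
\end{equation}
for all $R>0$ and all smooth $g_1,\dots,g_n$ with $|g_j|\leq2\cdot1_{[-2R,2R]}$.

By Chebyshev's inequality, a symbol that satisfies any estimate of H\"older type belongs to some $\E_M$. Convergence in $\X$ implies uniform convergence of the symbols, and hence of the functions $T_m(g)$. By Fatou's lemma, each $\E_M$ is therefore closed. In view of Baire's theorem, it suffices to show that $\E_M$ has empty interior.

Suppose that $m_*$ is an interior point. Then there is $\delta>0$ such that $m_*+\delta\operatorname{Re}m_L$ and $m_*+\delta\operatorname{Im}m_L$ belong to $\E_M$ for every $L$. Applying \eqref{EM} to these two symbols and to $m_*$, we obtain
\begin{equation}\label{contra}
|\{x:\ |T_{m_L}(g)(x)|>4M/\delta\}|\leq\frac{3R}{100}.
\end{equation}
Fix $L$ with $N_L>8M/\delta$. Let $f$ be given by Proposition \ref{family}, and put $g_j(y)=\phi(y/R)f_j(y)$. If $\sigma$ is the measure associated with $m_L$, then for $|x|\leq R/2$
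$$|T_{m_L}(g)(x)-T_{m_L}(f)(x)|\leq2^n\,|\sigma|\big(\{y:\ \max_j|y_j|>R/2\}\big).$$
The right side tends to $0$ as $R\to\infty$. So the set in \eqref{contra} has measure at least $R/8-O_L(1)$ for large $R$. This is a contradiction, and Theorem \ref{mikhlin} follows.

\section{Lower bounds for Mikhlin symbols}

We prove Proposition \ref{family}. Choose $S$ violating \eqref{star}, and put $W=\Gamma_S$ and $d=\dim W\geq1$. Discard from $S$ the indices $j$ for which $\xi_j$ vanishes identically on $W$. This does not change $W$, and now
$$2\leq|S|\leq2d .$$
There is then $c\in W$ with $c_j\neq0$ for every $j\in S$, where $c_0=-(c_1+\dots+c_n)$ as usual. Since $\dist(\xi,\Gamma)\leq\dist(\xi,W)$, it is enough to construct a bounded sequence in $\M_W$, supported within distance $1$ of $W$.

Let $Y=c^\perp\subset\R^n$, and let $P$ be the orthogonal projection onto $Y$. If $\mu\in C_c^\infty(Y)$ and $\widehat\mu$ is its Fourier transform on $Y$, then
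\begin{equation}\label{Y}
\mu(P\xi)=\int_Y\widehat\mu(y)\,e(y\cdot\xi)\,dy .
\end{equation}
Thus $\mu\circ P$ is the Fourier transform of a finite measure carried by $Y$.

\medskip
\noindent\emph{The case $d\geq2$.} Take $f_j(y)=e(c_jy^2/2)$ for $1\leq j\leq n$. Define a symmetric operator $D$ on $Y$ by $Dy=P(cy)$. For $y\in Y$ we have $c\cdot y=0$, and so
$$\prod_{j=1}^nf_j(x+y_j)=e(-c_0x^2/2)\,e\big(\tfrac12Dy\cdot y\big).$$

Let $E$ be the range of $D$. Then $Y$ is the orthogonal sum of $E$ and $\ker D$, and $D$ is invertible on $E$. Let $q$ be the quadratic form on $Y$ that equals $\frac12(D|_E)^{-1}\eta\cdot\eta$ on $E$ and is invariant under translation along $\ker D$. Integrating $\widehat\mu$ along $\ker D$ gives the Fourier transform of $\mu|_E$. On $E$, the Fourier transform of $e(\frac12Dy\cdot y)$ is $e(-q)$ times a constant of modulus $\gamma=|\det(D|_E)|^{-1/2}$. Therefore, for every $x$,
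\begin{equation}\label{fresnel}
|T_{\mu\circ P}(f)(x)|=\Big|\int_Y\widehat\mu(y)\,e\big(\tfrac12Dy\cdot y\big)\,dy\Big|=\gamma\,\Big|\int_E\mu(\eta)\,e(-q(\eta))\,d\eta\Big| .
\end{equation}

We next identify $E$. Let
$$H=\{\xi\in\R^n:\ \xi_j=0\text{ for all }j\in\{0,\dots,n\}\setminus S\}.$$
This space has dimension $|S|-1$ and contains $W$. Since $c_j\neq0$ exactly for $j\in S$, we have $\{cy:y\in Y\}=H\cap\{\xi_0=0\}$. If $0\notin S$, this is all of $H$. If $0\in S$, it is a complement of $\R c$ in $H$, because $c_0\neq0$. In both cases
$$E=PH=H\cap Y,\qquad\dim E=|S|-2 .$$
Put $U=W\cap Y\subseteq E$, and let $V$ be the orthogonal complement of $U$ in $E$. Then
\begin{equation}\label{dims}
\dim U=d-1\geq1,\qquad\dim V=|S|-1-d\leq d-1 .
\end{equation}

Write $P\xi=u+v$ with $u\in U$ and $v\in W^\perp$, so that $|v|=\dist(\xi,W)$. Let $\chi\geq0$ be a smooth function on $\R^n$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. With $\langle u\rangle=(1+|u|^2)^{1/2}$, define for $L\geq2$
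\begin{equation}\label{symbol}
\mu_L(u+v)=e\big(q(u+v)\big)\,\chi\big(\langle u\rangle v\big)\,\chi(u/L),\qquad m_L=\mu_L\circ P .
\end{equation}
On the support of $\mu_L$ we have $|v|\leq\langle u\rangle^{-1}\leq1$. There, every derivative of order $l$ of each of the three factors in \eqref{symbol} is $O(\langle u\rangle^l)$, uniformly in $L$. Consequently
$$|\partial^\beta m_L(\xi)|\lesssim_\beta\langle u\rangle^{|\beta|}\leq\dist(\xi,W)^{-|\beta|},$$
and $(m_L)$ is bounded in $\M_W$.

In \eqref{fresnel} the two quadratic phases cancel. Using \eqref{dims}, we find for every $x$
$$|T_{m_L}(f)(x)|=\gamma\int_V\chi(v)\,dv\int_U\frac{\chi(u/L)}{\langle u\rangle^{\dim V}}\,du\ \gtrsim\ \log L .$$
(If $V=\{0\}$, the first integral is $1$.) This settles the case $d\geq2$, which is the only one needed for non-degenerate $\Gamma$.

\medskip
\noindent\emph{The case $d=1$.} Now $|S|=2$. After relabelling the inputs and rescaling $c$, either $c=\ee_1-\ee_2$ or $c=\ee_1$. Counterexamples for such degenerate lines are due to Kesler and Vandanjon; see \cite[Section 7]{v}. We give a construction in the form required by Proposition \ref{family}.

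Let $\nu_r=10^{-r}$, and let $\psi\in C_c^\infty(Y\setminus\{0\})$ be supported in the ball of radius $2$. Put
$$m_L(\xi)=\sum_{r=1}^Le\big(\nu_r\xi_1-\nu_r^2/2\big)\,\psi(P\xi/\nu_r).$$
The $r$th term is supported where $\dist(\xi,W)=|P\xi|$ is comparable to $\nu_r$, and its derivatives of order $l$ are $O(\nu_r^{-l})$. So $(m_L)$ is bounded in $\M_W$. By \eqref{Y}, each $m_L$ is the Fourier transform of a finite measure.

Take $f_1(y)=e(y^2/2)$, and $f_j=1$ for $j\geq3$. Note that $e(-\nu_r^2/2)f_1(y+\nu_r)=e(\nu_ry)f_1(y)$. If $K_r$ is the Fourier transform of $\psi(\cdot/\nu_r)$ on $Y$, it follows that
\begin{equation}\label{rankone}
T_{m_L}(f)(x)=\sum_{r=1}^L\int_YK_r(y)\,e\big(\nu_r(x+y_1)\big)\,f_1(x+y_1)\,f_2(x+y_2)\,dy .
\end{equation}

If $c=\ee_1-\ee_2$, then $y_1=y_2$ on $Y$. Choose $f_2=\overline{f_1}$ and $\psi(P\ee_1)=1$. Then \eqref{rankone} equals $\sum_{r=1}^Le(\nu_rx)$. Over a period, the square of its modulus has mean $L$, and the fourth power has mean at most $2L^2$. By the Paley--Zygmund inequality, its modulus is at least $\sqrt{L/2}$ on one eighth of the period.

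If $c=\ee_1$, then $y_1=0$ on $Y$. Choose $\psi$ with $\psi(t\ee_2)=1$ for $|t+1|\leq1/9$ and $\psi(t\ee_2)=0$ for $|t+1|\geq1/2$. Use the Riesz products
$$\Pi_r(y)=\prod_{r<l\leq L}\big(1+iL^{-1/2}\cos2\pi\nu_ly\big),\qquad f_2=\Pi_0 .$$
Each $\Pi_r$ has mean $1$, and $|\Pi_r|\leq(1+1/L)^{L/2}\leq2$. The frequencies of $f_2$ are the sums $\sum_l\delta_l\nu_l$ with $\delta_l\in\{0,\pm1\}$. The multiplier $t\mapsto\psi(t\ee_2/\nu_r)$ retains exactly those whose first nonzero digit is $\delta_r=-1$. Hence \eqref{rankone} becomes
$$T_{m_L}(f)(x)=\frac{i\,f_1(x)}{2\sqrt L}\sum_{r=1}^L\Pi_r(x).$$
The sum has mean $L$ and modulus at most $2L$, so its modulus is at least $L/2$ on a quarter of each period. There $|T_{m_L}(f)|\geq\sqrt L/4$. This completes the proof of Proposition \ref{family}.

\section{Further remarks}\label{remarks}

We begin with the proof of Corollary \ref{dichotomy}. The implication from (b) to (c) is trivial, and Theorem \ref{mikhlin} shows that (c) implies (a). Assume (a). If $\Gamma=\{0\}$, then (b) is the theorem of Coifman and Meyer \cite{cm}. So let $d=\dim\Gamma\geq1$.

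Call $B\subseteq\{0,\dots,n\}$ a \emph{basis} if $(\xi_j)_{j\in B}$ is a system of coordinates on $\Gamma$. Let $J$ be the set of $j$ for which $\xi_j$ does not vanish identically on $\Gamma$. We use the following case of Vandanjon's result \cite[Theorem 1.4]{v}, which extends \cite{mtt}.

\begin{quote}
\emph{Suppose that $2d<|J|$, and that some convex combination $\alpha$ of the indicator vectors $1_B$ of bases satisfies $0<\alpha_j<1/2$ for all $j\in J$. Then statement {\rm(b)} holds.}
\end{quote}

The inequality $2d<|J|$ is \eqref{star} with $S=J$. To find $\alpha$ we use the greedy argument for matroids \cite{edmonds}. Let
$$\vartheta=\max_{S\neq\emptyset}\frac{\dim\Gamma_S}{|S|}<\frac12 .$$
Given a probability vector $(w_j)_{j=0}^n$, run through the indices in order of increasing $w_j$. Keep $j$ whenever $\xi_j|_\Gamma$ is independent of the functionals already kept. This produces a basis $B$.

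For $t\geq0$ let $S_t=\{j:w_j>t\}$. The functionals indexed by $B\setminus S_t$ form a basis of the span of those indexed by the complement of $S_t$. That span has dimension $d-\dim\Gamma_{S_t}$. Therefore $|B\cap S_t|=\dim\Gamma_{S_t}\leq\vartheta|S_t|$, and integration in $t$ gives $\sum_{j\in B}w_j\leq\vartheta$.

By the minimax theorem, some convex combination of the vectors $1_B$ has all its entries at most $\vartheta$. Every $j\in J$ belongs to some basis. So mixing this combination with a small multiple of the average of all the $1_B$ gives the required $\alpha$. This proves (b).

\medskip

Lemma \ref{asym} also settles the remaining part of Kesler's first question. The following was proved in \cite{kesler} for $n=3$ under a rationality assumption on $a$.

\begin{corollary}\label{maximal}
Let $n\geq3$ and let $a\in\R^n$ be non-degenerate. For $M\in\R$, let $\chi_M$ be the indicator function of $\{a\cdot\xi>0,\ \xi_n<M\}$. Then the operator $\sup_M|T_{\chi_M}(f)|$ satisfies no estimate of H\"older type.
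\end{corollary}

\begin{proof}
Since $\ee_n\notin\spn(a,a^2)$, there is $c$ with $c\cdot a=c\cdot a^2=0$ and $c_na_n=1$. Take $f_j(y)=\phi(y/R)\,e(c_jy^2/2)$. For $|x|\leq R$ choose $M=c_nx-1$. Almost everywhere,
$$4\chi_M=\big(1+\sgn(a\cdot\xi)\big)\big(1-\sgn(\xi_n-M)\big).$$
The product of the two signs has the representation \eqref{kernel}, with $b'=\ee_n$ and an extra factor $e(-Mt)$. Up to a function of $x$, the phase is $st+c_nt^2/2+t$. By Lemma \ref{asym}, this term has modulus $\frac2\pi\log R+O(1)$.

With $G$ as in Section \ref{s3}, the other three terms have moduli
$$1,\qquad\frac1\pi\Big|\pv\int_\R G(s/R,0)\,\frac{ds}s\Big|,\qquad\frac1\pi\Big|\pv\int_\R G(0,t/R)\,e(c_nt^2/2+t)\,\frac{dt}t\Big| .$$
The second is bounded by scaling. The third is bounded by the Lipschitz estimate on $|t|\leq1$ and by integration by parts on $|t|>1$. So the supremum is at least $\frac1{2\pi}\log R-O(1)$ on $[-R,R]$.
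\end{proof}

We finally turn to the pairs that Theorem \ref{main} leaves undecided. Suppose that \eqref{exc1} holds. After rescaling $b$, we may write $b=a+\kappa v$ with $\kappa\neq0$. Checking signs shows that, almost everywhere,
\begin{equation}\label{cotlar}
\sgn(a\cdot\xi)\sgn(b\cdot\xi)=1+\sgn(\kappa\,v\cdot\xi)\,\big(\sgn(a\cdot\xi)-\sgn(b\cdot\xi)\big).
\end{equation}
The factor $\sgn(v\cdot\xi)$ is a linear Hilbert transform, applied to one input or to the output. So, for exponents in $(1,\infty)$, the operator $nHT_{\{a,b\}}$ is bounded whenever $nHT_a$ and $nHT_b$ are. Removing the exception \eqref{exc1} would therefore disprove the expected boundedness of the $n$-linear Hilbert transform.

For example, let $a=(1,2,3)$ and $b=(1,2,-1)$. Then $3HT_b$ is an adjoint of $3HT_a$, up to sign. Granting the bound $L^4\times L^4\times L^4\to L^{4/3}$ for $3HT_a$ from \cite{openai} and \cite[Theorem 1.1]{hu}, identity \eqref{cotlar} gives the same bound for $3HT_{\{a,b\}}$. So for $n=3$, non-degeneracy alone does not imply unboundedness.

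In the other direction, modulate as in Section \ref{s3}, along a vector $w$ with $w\cdot a=0$ and $w\cdot b\neq0$. Fatou's lemma then shows that any estimate of H\"older type for $nHT_{\{a,b\}}$ implies the same estimate for $nHT_a$. A positive result for \eqref{exc2}, or for generic pairs when $n=3$, would thus contain cases of the $n$-linear Hilbert transform problem that, to our knowledge, are open. It remains an open question whether $nHT_{\{a,b\}}$ satisfies some estimate of H\"older type whenever neither $(a,b)$ nor $(b,a)$ is resonant.

\begin{thebibliography}{99}

\bibitem{cm} R. Coifman and Y. Meyer, \emph{Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier 28 (1978), 177--202.

\bibitem{edmonds} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

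\bibitem{f} C. Fefferman, \emph{On the divergence of multiple Fourier series}, Bull. Amer. Math. Soc. 77 (1971), 191--195.

\bibitem{hu} B. Hu, \emph{Sparse domination and an extended $L^p$ range for the trilinear Hilbert transform}, arXiv:2610.39096.

\bibitem{kesler} R. Kesler, \emph{Unboundedness theorems for symbols adapted to large subspaces}, arXiv:1609.05954.

\bibitem{lt1} M. Lacey and C. Thiele, \emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. 146 (1997), 693--724.

\bibitem{lt2} M. Lacey and C. Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. 149 (1999), 475--496.

\bibitem{m} C. Muscalu, \emph{Some remarks on the $n$-linear Hilbert transform for $n\geq4$}, arXiv:1209.6391.

\bibitem{mptt} C. Muscalu, J. Pipher, T. Tao and C. Thiele, \emph{Bi-parameter paraproducts}, Acta Math. 193 (2004), 269--296.

\bibitem{mtt} C. Muscalu, T. Tao and C. Thiele, \emph{Multi-linear operators given by singular multipliers}, J. Amer. Math. Soc. 15 (2002), 469--496.

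\bibitem{mttc} C. Muscalu, T. Tao and C. Thiele, \emph{A counterexample to a multilinear endpoint question of Christ and Kiselev}, Math. Res. Lett. 10 (2003), 237--246.

\bibitem{openai} OpenAI, \emph{An $L^3$ bound for the trilinear Hilbert transform}, preprint, October 2026, github.com/openai/math.

\bibitem{v} H. Vandanjon, \emph{Multilinear Mikhlin multipliers with degenerate singularities}, arXiv:2609.18818.

\end{thebibliography}

\end{document}
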